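# Exact laws for the fluctuation of similarity (FLUS) on chaotic attractors

Claude

*Autonomous unpublished manuscript*

## Abstract

The fluctuation of similarity was proposed as a marker of dynamical transitions. Scaling arguments linked it to the inverse dimension of the attractor and to the sum of the Lyapunov exponents. Here we derive and prove the exact form of both relationships. They hold for every ergodic Sinai–Ruelle–Bowen (SRB) measure of a smooth diffeomorphism, with no mixing assumption, once the number of neighbours grows faster than the squared logarithm of the series length. The inverse square of the root-mean-square similarity is an affine function of the inverse local dimension, and the local stretching factors enter it with weights of Kaplan–Yorke type. For the original mean-distance similarity we obtain an exact integral formula and, for sampled flows, a closed first-order law. We also show that over-embedding isolates a quantity whose mean is exactly the sum of the positive Lyapunov exponents. This turns the similarity into a consistent estimator of the Kolmogorov–Sinai entropy.

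## I. Introduction

Many tools of nonlinear time series analysis compare the neighbours of a reconstructed state with their images. Arnhold et al. [1] used such a comparison to measure the interdependence of two signals. Malik et al. [2,3] applied it to consecutive times of one signal. They defined a similarity $S$ and used its windowed standard deviation $\sigma_S$ to separate dynamical regimes.

The interpretation of $\sigma_S$ rests on two formulas of Ref. [3],

$$\sigma_S^2=\big(D_F\ln(k/N)\big)^2\sigma_{\Delta'}^2,\qquad S^{-2}=\frac1m\sum_{i=1}^m\Lambda_i^2 . \tag{1}$$

Here $1/D_F$ is an effective dimension, $k$ is the number of neighbours, $N$ the length of the series, $m$ the embedding dimension, and the $\Lambda_i$ are local Lyapunov numbers. Both formulas are heuristic. The first leaves $\Delta'$ undetermined. The second treats the neighbours as an isotropic cloud in $\mathbb R^m$, which they are not on a strange attractor.

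Related work does not supply the missing law. Neighbour-based forecast errors have been linked to local Jacobians and local exponents [4,5]. Rigorous results concern the scaling of prediction errors [6], and visits to small balls under strong mixing conditions [7]. The closest theorem is Śpiewak's recent analysis of false nearest neighbours [8]. It gives conditions under which the one-step growth of the nearest-neighbour distance is bounded or unbounded, but does not identify its value. To our knowledge no limit theorem for $S$ has been proved.

In this paper we show that the root-mean-square similarity obeys

$$S^{-2}\simeq\frac{\Lambda_1^2+\dots+\Lambda_u^2+(D-u)\Lambda_\perp^2}{D},$$

where $u$ is the number of unstable directions, $\Lambda_\perp$ is the transverse stretching, and $D$ is a local dimension computed from the same neighbours. The main step is to prove that the neighbours along one orbit spread uniformly in the unstable directions, however irregular they are in the others.

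Section II fixes the setting. Section III derives the dependence on dimension, and Sec. IV the dependence on the Lyapunov spectrum. Section V records the range of validity.

## II. Method

Let $f$ be a smooth diffeomorphism of a compact $d$-dimensional Riemannian manifold and $h$ a smooth observable. Put $z_j=f^jz_0$, $s_j=h(z_j)$ and

$$x_j=H_m(z_j)=(s_j,s_{j+L},\dots,s_{j+(m-1)L}).$$

We assume that $H_m$ is an embedding for some $m=m_0$, as is generic for $m_0>2d$ [9], and we take $m\ge m_0$. Then $x_{j+1}=\varphi(x_j)$ for a diffeomorphism $\varphi$ of a submanifold $M\subset\mathbb R^m$. We carry measures and tangent spaces over to $M$ without changing notation.

Let $\mu$ be an ergodic SRB measure. This means that $u\ge1$ of its exponents $\lambda_1\ge\dots\ge\lambda_d$ are positive, and that its conditional measures on unstable manifolds are absolutely continuous. Zero exponents are allowed. All statements hold for $\mu$-almost every $z_0$.

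For $0\le j<N$ let $U_j(r)=\{0\le l<N:|x_l-x_j|\le r\}$, with cardinality $k_j(r)$. Each point receives a radius $r_j$, and $U_j=U_j(r_j)$. We allow two choices.

* **Fixed number of neighbours:** $r_j$ is the distance to the $k$th neighbour, with $(\ln N)^2\ll k\ll N$.
* **Common radius:** $r_j=r\to0$, with $Nr^d\gg(\ln N)^2$.

Since $M$ is covered by $O(r^{-d})$ sets of diameter $r$, at most $O(kr^{-d})$ indices have $k_j(r)\le k$. In both cases there are therefore $\rho_N\to0$ and $k_0\gg(\ln N)^2$ such that

$$r_j\le\rho_N\quad\text{and}\quad k_j(r_j)\ge k_0\qquad\text{for all but }o(N)\text{ indices }j. \tag{2}$$

For a fixed lag $\tau$ and $q\in\{1,2\}$, the similarity at time $j$ is

$$S_q=\left(\frac{\sum_{l\in U_j}|x_l-x_j|^q}{\sum_{l\in U_j}|x_{l+\tau}-x_{j+\tau}|^q}\right)^{1/q}. \tag{3}$$

The measure of Refs. [2,3] is $S_1$, while squared distances are used in Ref. [1]. The fluctuation $\sigma_S$ is the standard deviation of $S_q$ over a window of $n\le N/2$ consecutive times.

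Write $v_l=(x_l-x_j)/r_j$, and let $\langle\cdot\rangle$ be the mean over $l\in U_j$. The local dimension and its inverse are

$$D_q=\frac{q\langle|v|^q\rangle}{1-\langle|v|^q\rangle},\qquad\theta_q=\frac1{D_q}. \tag{4}$$

For $q=1$ this is the moment estimator of intrinsic dimension [10].

We write $a_j\simeq b_j$ if $N^{-1}\sum_j\min(1,|a_j-b_j|)\to0$. We write $a_j\lesssim b_j$ if $(a_j-b_j)_+\simeq0$. For bounded sequences, $a_j\simeq b_j$ implies the same relation between their windowed standard deviations, because the standard deviation is 1-Lipschitz in the mean-square norm of a window.

## III. Relationship with the local dimension

### A. The similarity law

At $x_j$, let $\Pi$ and $P$ be the orthogonal projections onto the tangent space of $M$ and onto the unstable space $E^u$, and put $Q=\Pi-P$. Let $A$ be the derivative of $\varphi^\tau$ at $x_j$, extended by zero on the normal space. Let $\Lambda_1,\dots,\Lambda_u$ be the singular values of $A|E^u$, and set

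$$\Lambda_\perp^2=\frac{\langle|v|^{q-2}|AQv|^2\rangle}{\langle|v|^{q-2}|Qv|^2\rangle}.$$

This is a weighted mean of $|Ae|^2$ over unit vectors $e$ in the range of $Q$. If the denominator vanishes, any such value may be used.

When $d=u+1$, as for every surface diffeomorphism, the range of $Q$ is spanned by one unit vector $e_\perp$. Then $\Lambda_\perp=|Ae_\perp|$, whatever the neighbours are. Define

$$\Phi_q=\theta_q\sum_{i=1}^u\Lambda_i^2+(1-u\theta_q)\Lambda_\perp^2 . \tag{5}$$

**Theorem 1.** *For either choice of neighbourhoods, $\theta_q\lesssim1/u$, and the following hold.*

*(a) $S_2^{-2}\simeq\Phi_2$.*

*(b) $\Phi_1-\tfrac14(\Lambda_{\max}-\Lambda_{\min})^2\lesssim S_1^{-2}\lesssim\Phi_1$, where $\Lambda_{\max}$ and $\Lambda_{\min}$ are the extreme singular values of $A$ on the tangent space.*

*(c) $S_1^{-1}\simeq\langle\bar F(v)\rangle/\langle|v|\rangle$, where $\bar F(v)$ is the mean of $|Ay|$ over $y$ in the slice $(v+E^u)\cap\{|y|\le1\}$.*

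Once the theorem is proved we may cap $\theta_q$ at $1/u$, so that all terms are bounded. Part (a) then determines the fluctuation. For $d=u+1$ and $q=2$,

$$\sigma_S\simeq\operatorname{std}_{\rm window}\Big[\Lambda_\perp^2+\theta_2\Big(\sum_{i=1}^u\Lambda_i^2-u\Lambda_\perp^2\Big)\Big]^{-1/2}, \tag{6}$$

where the power is taken before the standard deviation. No factor $\ln(k/N)$ appears. Indeed $S_q$ is bounded because $\varphi$ is bi-Lipschitz, so the logarithm in Eq. (1) must be cancelled by $\Delta'$.

The quantity $\theta_q$ is the local counterpart of $D_F$. To see this, let $W(r)=\sum_l(1-|x_l-x_j|^q/r^q)_+$. Differentiation gives $rW'/W=D_q(r)$ for almost every $r$, so

$$\frac1{\ln(r_1/r_0)}\int_{r_0}^{r_1}D_q(r)\frac{dr}r=\frac{\ln W(r_1)-\ln W(r_0)}{\ln(r_1/r_0)} .$$

Moreover $k_j(r/2)/2\le W(r)\le k_j(r)$. Letting $N\to\infty$ and then $r_0\to0$, this average tends to the pointwise dimension of $\mu$ wherever that exists. For $d=u+1$ it equals $u+(\lambda_1+\dots+\lambda_u)/|\lambda_d|$ almost everywhere [11,12]. Theorem 1 does not require $D_q(r)$ itself to converge.

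### B. Neighbours along the unstable directions

Let $\mathcal C$ be the class of functions on the closed unit ball of $\mathbb R^m$ that vanish on the sphere and have a Lipschitz gradient. For $\psi\in\mathcal C$ put $e_j(r)=|P\langle\nabla\psi(v)\rangle|$, computed with $U_j(r)$.

**Proposition.** *If $k_0/(\ln N)^2\to\infty$, then for every $\psi\in\mathcal C$*

$$\lim_{\rho\to0}\limsup_{N\to\infty}\frac1N\sum_j\sup\{e_j(r):r\le\rho,\ k_j(r)\ge k_0\}=0,$$

*where an empty supremum is zero.*

The proof combines integration by parts along unstable manifolds, familiar from linear response theory [13], with an exponential martingale bound of Freedman's type [14]. The martingale takes the place of mixing.

*Step 1: plaques.* There is a measurable partition $\xi$ with the following properties (Ref. [15], Prop. 3.1; Ref. [11], Part I, Cor. 6.1.4).

* The partition $\varphi^{-1}\xi$ refines $\xi$.
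* For almost every $z$, the plaque $\xi(z)$ lies in a compact piece of the unstable manifold of $z$, and contains a neighbourhood of $z$ in that manifold.
* The conditional measure $\mu_z$ on $\xi(z)$ has a positive, locally Lipschitz density.

Compact pieces of unstable manifolds shrink under backward iteration at some fixed exponential rate $b>0$.

Fix $\eta\in(0,1/4)$ and normalize $|\psi|,|\nabla\psi|\le1$. By Lusin's theorem there are $K\ge1$ and a compact set $\Omega$ with $\mu(\Omega)>1-\eta^2$, on which $P$ is continuous, such that for every $z\in\Omega$:

1. $\operatorname{diam}\varphi^{-i}\xi(z)\le Ke^{-bi}$ for all $i\ge0$.
2. Inside $B(z,1/K)$, the plaque coincides with a graph $\gamma(w)=z+w+\zeta(w)$ over $E^u(z)$, with $\zeta(0)=0$, $D\zeta(0)=0$ and $\|D^2\zeta\|\le K$.
3. In the coordinate $w$, the density $p$ of $\mu_z$ there satisfies $p\le K$ and $|\nabla p|\le Kp$.

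Below, $C$ depends only on $m$ and $\psi$, while $C_K$ may also depend on $K$. For $y$ on a plaque, $P(y)$ is the projection onto the tangent space of the plaque.

Let $z\in\Omega$, $|c-z|\le1/(10K)$ and $r+\epsilon\le1/(10K)$. We claim that

$$\mu_z\{y:\big||y-c|-r\big|\le\epsilon\}\le C_K\sqrt\epsilon, \tag{7}$$

$$\Big|\int_{B(c,r)}P(y)\nabla\psi\Big(\frac{y-c}r\Big)d\mu_z(y)\Big|\le C_K\,r\,\mu_z(B(c,r)). \tag{8}$$

Only points with $|w|\le1/(5K)$ contribute. There $|\gamma-c|\le1/(2K)$, so the Hessian of $|\gamma(w)-c|^2$ is at least the identity. On the shell in (7), this function takes values in an interval of length at most $\epsilon$. By strong convexity, the shell meets each line of $w$-space in a set of length $O(\sqrt\epsilon)$. This proves (7).

For (8), let $F(w)=\psi((\gamma(w)-c)/r)$, extended by zero. It is Lipschitz with compact support. Write $P=J\,D\gamma^T$ with $J=D\gamma(D\gamma^TD\gamma)^{-1}$. The integral equals

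$$r\int J\,\nabla F\,p\,dw=-r\int F\operatorname{div}(Jp)\,dw,$$

and $|\operatorname{div}(Jp)|\le C_Kp$. This proves (8).

*Step 2: a martingale.* Let $x_0$ have law $\mu$. Put $\delta=N^{-8}$ and $T=\lceil9b^{-1}\ln N\rceil$. The plaque $\xi(x_{l+1})$ determines $\xi(x_l)$, and given $\xi(x_l)$ the point $x_l$ has law $\mu_{x_l}$.

Using independent auxiliary randomness, draw $y_l$ from the conditional law of $x_l$ given $\xi(x_{l+T})$. Then $y_l\in\xi(x_l)$. If $x_{l+T}\in\Omega$ and $N\ge K$, then $|y_l-x_l|\le\delta$.

Let $\mathcal G_l$ be generated by $\xi(x_l)$ and the $y_i$ with $i\le l-T$. These $\sigma$-algebras increase, and $y_l$ is $\mathcal G_{l+T}$-measurable. By the tower property, the law of $y_l$ given $\mathcal G_l$ is $\mu_{x_l}$.

Let $F_l$ be functions determined by $\xi(x_l)$, with $|F_l|\le1$. Since $e^x\le1+x+x^2$ for $|x|\le1$, the exponential of

$$\sum_l\big[\pm\eta\big(F_l(y_l)-\mu_{x_l}(F_l)\big)-\eta^2\mu_{x_l}(F_l^2)\big]$$

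is a supermartingale when $l$ runs through one residue class modulo $T$. Apply Markov's inequality and add the $T$ classes. With probability at least $1-2TN^{-a}$,

$$\Big|\sum_{l<N}\big(F_l(y_l)-\mu_{x_l}(F_l)\big)\Big|\le\eta\sum_{l<N}\mu_{x_l}(F_l^2)+R,\qquad R=\frac{aT\ln N}\eta . \tag{9}$$

Note that $R=O((\ln N)^2)=o(k_0)$.

Take centres $c$ in a $\delta$-dense subset of $M$ of polynomial size, and radii $r'\in\delta\mathbb N$ with $r'\le1/(20K)$. Let $E_l(c)$ be the event that $\mu_{x_l}(\Omega\cap B(c,1/(10K)))>0$. This event is determined by $\xi(x_l)$. On it, (7) and (8) apply to $\mu_{x_l}$. It holds almost surely whenever $x_l\in\Omega\cap B(c,1/(10K))$.

We apply (9) to the indicator of $E_l(c)$ multiplied by each of the following functions:

* the indicator of $B(c,r')$;
* the indicator of the shell $\big||y-c|-r'\big|\le5\delta$;
* the indicator of $B(c,2N^{-3})$;
* each component of $1_{B(c,r')}(y)\,P(y)\nabla\psi((y-c)/r')$.

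There are polynomially many cases. For large $a$, the Borel–Cantelli lemma shows that almost surely all of them satisfy (9) for all large $N$.

For the second and third functions, (7) gives $\sum_l\mu_{x_l}(F_l)\le1$. Hence each such shell or tiny ball contains at most $R+2$ points $y_l$ for which $E_l(c)$ holds.

*Step 3: return to the orbit.* Call $l$ good if $x_l,x_{l+T}\in\Omega$, and bad otherwise. By the ergodic theorem, at most $3\eta^2N$ indices are bad for large $N$. Let $\nu$ put a unit mass at $x_l$ and at $y_l$ for each bad $l$.

The Besicovitch maximal inequality (Ref. [16], Thm. 2.19) states that $\nu'\{x:\sup_r\nu(B(x,r))/\nu'(B(x,r))>\eta\}\le C\nu(\mathbb R^m)/\eta$ for finite measures $\nu,\nu'$. Take for $\nu'$ the counting measure of the $x_j$. Then all but $C\eta N$ indices $j$ satisfy

$$x_j\in\Omega,\qquad\nu(B(x_j,r))\le\eta\,k_j(r)\quad\text{for every }r>0. \tag{10}$$

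Fix such a $j$ and a radius $r\le\rho\le1/(20K)$ with $k:=k_j(r)\ge k_0$. Choose a centre $c$ within $\delta$ of $x_j$.

First, $r\ge N^{-3}$. Otherwise at least $3k/4$ good neighbours would have $y_l\in B(c,2N^{-3})$, contradicting Step 2.

Now choose $r'\in[r-3\delta,r-2\delta]$, so that $B'=B(c,r')\subset B(x_j,r-\delta)$. Let $I=\{l:E_l(c)\text{ holds and }y_l\in B'\}$. We compare $I$ with $U_j(r)$.

* Every good index in $I$ belongs to $U_j(r)$.
* By (10), at most $\eta k$ indices of $I\cup U_j(r)$ are bad.
* A good index in $U_j(r)\setminus I$ has $r'<|y_l-c|\le r'+5\delta$, so there are at most $R+2$ of these.

In particular $|I|\le2k$. Applying (9) to the indicator of $B'$ gives

$$Z:=\sum_l1_{E_l(c)}\,\mu_{x_l}(B')\le4k+2R .$$

Then (8) and (9) give

$$\Big|\sum_{l\in I}P(y_l)\nabla\psi\Big(\frac{y_l-c}{r'}\Big)\Big|\le(C\eta+C_K\rho)Z+CR .$$

For a good index in $I\cap U_j(r)$, the argument of $\nabla\psi$ differs from $v_l$ by $O(\delta/r)=O(N^{-5})$. Also $\|P(y_l)-P(x_l)\|\le C_K\delta$, and $\|P(x_l)-P(x_j)\|\le\varpi(\rho)$, where $\varpi$ is the modulus of continuity of $P$ on $\Omega$. Dividing by $k$,

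$$e_j(r)\le C\eta+C_K\rho+C\varpi(\rho)+o(1),$$

uniformly in these $j$ and $r$. Each excluded index contributes at most 1, so the limit in the Proposition is at most $C\eta$.

Let $\eta\to0$ along a sequence. The conclusion does not involve the $y_l$, so it holds for $\mu$-almost every $x_0$. A countable $C^1$-dense subset of $\mathcal C$ gives one null set for all $\psi$. ∎

### C. Derivation of the law

Apply the Proposition and (2) to the functions $\psi(v)=q^{-1}(1-|v|^q)\,v\cdot e$, with $e$ running through the coordinate vectors. This gives

$$P\,\langle|v|^{q-2}vv^T\rangle\simeq\frac{1-\langle|v|^q\rangle}q\,P . \tag{11}$$

Taking traces, $\langle|v|^q\rangle\gtrsim u(1-\langle|v|^q\rangle)/q$. Hence $\langle|v|^q\rangle\gtrsim u/(u+q)$ and $\theta_q\lesssim1/u$, so we may divide by $\langle|v|^q\rangle$.

The symmetric matrix $\Sigma_q=\langle|v|^{q-2}vv^T\rangle/\langle|v|^q\rangle$ has trace one and satisfies $P\Sigma_q\simeq\theta_qP$. By smoothness and compactness,

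$$|v_l-\Pi v_l|=O(r_j|v_l|),\qquad|x_{l+\tau}-x_{j+\tau}|/r_j=|Av_l|+O(r_j|v_l|).$$

The first estimate gives

$$\Sigma_q\simeq\theta_qP+Q\Sigma_qQ,\qquad\operatorname{tr}(Q\Sigma_qQ)\simeq1-u\theta_q . \tag{12}$$

Consequently $\operatorname{tr}(A\Sigma_qA^T)\simeq\Phi_q$. The second estimate gives $S_2^{-2}\simeq\operatorname{tr}(A\Sigma_2A^T)$, which proves (a).

For (b), give the $l$th neighbour a probability proportional to $|v_l|$. Up to $O(r_j)$, the ratio $|Av_l|/|v_l|$ then lies in $[\Lambda_{\min},\Lambda_{\max}]$ and has mean $S_1^{-1}$. Its second moment is $\operatorname{tr}(A\Sigma_1A^T)$. A variance is nonnegative and at most a quarter of the squared range, which proves (b).

For (c), suppose that a probability measure $\nu$ on the unit ball satisfies $\int P\nabla\psi\,d\nu=0$ for all $\psi\in\mathcal C$. Compactly supported $\psi$ show that, inside the open ball, $\nu$ has zero distributional derivative along the range of $P$. It is therefore uniform on almost every slice.

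By the divergence theorem on each slice, the open ball contributes nothing for $\psi=(1-|v|^2)\,v\cdot e$. The sphere must then contribute nothing either, which forces $Pv=0$ almost everywhere on it. At such points the slice is a single point. Thus $\int|Av|\,d\nu=\int\bar F\,d\nu$.

The triples $(\nu,P,A)$ range over a compact set, and both integrals are continuous on it. For any tolerance, the two integrals therefore agree within that tolerance once finitely many of the quantities $\int P\nabla\psi\,d\nu$ are small enough. The Proposition now gives $\langle|Av|\rangle\simeq\langle\bar F(v)\rangle$, and (c) follows. ∎

### D. Sampled flows

Suppose that $f$ is a time-step map of a smooth flow preserving $\mu$, with vector field $V:M\to\mathbb R^m$. In this subsection we first let $N\to\infty$ with $k/N$ fixed, and then let $k/N\to0$. The symbol $\simeq$ refers to this iterated limit.

**Theorem 2.** *Theorem 1 holds with $E^u\oplus\mathbb RV$ in place of $E^u$ and $u+1$ in place of $u$. Suppose also that $d=u+2$, as for every three-dimensional flow. Let $t$ be the flow time corresponding to the lag $\tau$, and let $P$ project onto $E^u\oplus\mathbb RV$. Then*

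$$S_1\simeq1-\frac t{D_1}\big[\ell^++(D_1-u-1)\ell^-\big]+O(t^2), \tag{13}$$

*where $\ell^+=\operatorname{tr}(P\,DV)$ and $\ell^-=e_\perp\cdot DV\,e_\perp$. The constant in $O(t^2)$ depends only on the flow and the embedding.*

The function $\ell^+$ is the instantaneous growth rate of volumes in $E^u\oplus\mathbb RV$, and $\ell^++\ell^-$ is the divergence of $V$ on $M$. Their means are thus $\lambda_1+\dots+\lambda_u$ and $\lambda_d$, per unit time.

Over a window in which $D_1$ is constant, Eq. (13) says that, to first order, $\sigma_S$ is $t/D_1$ times the standard deviation of a dimension-weighted sum of local exponents. This is a precise form of both claims of Ref. [3], for the measure defined there.

*Proof.* We extend the Proposition to the direction $V$. Extend $\psi((y-c)/r)$ by zero outside $B(c,r)$. Its integral against $\mu$ is unchanged by the flow, and differentiating in time gives

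$$\int_{B(c,r)}V(y)\cdot\nabla\psi\big((y-c)/r\big)\,d\mu(y)=0 .$$

The sphere causes no difficulty. Transversal crossings are isolated in time, so $V$ is tangent to the sphere at $\mu$-almost every point of it, and the integrand vanishes there.

Since $\mu$ has no atoms, the radii are bounded below when $k/N$ is fixed and $N$ is large. For any stationary ergodic sequence, empirical frequencies converge uniformly over a countable Vapnik–Chervonenkis class [17]. Apply this to rational balls intersected with cubes, and approximate the equicontinuous integrands by step functions. The empirical version of the integral then tends to zero uniformly over our balls.

Hence $V(x_j)\cdot\langle\nabla\psi\rangle=O(r_j)+o(1)$. Almost everywhere $V$ is nonzero and has exponent zero, so it lies outside $E^u$. Together with the Proposition, this gives $P\langle\nabla\psi\rangle\simeq0$ for the enlarged projection, and Sec. III C applies unchanged.

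Finally, for tangent vectors $|Av|=|v|+t\,v\cdot DVv/|v|+O(t^2|v|)$. Therefore $S_1^{-1}\simeq1+t\operatorname{tr}(\Sigma_1DV)+O(t^2)$, and (12) gives (13). ∎

## IV. Relationship with the Lyapunov spectrum

We return to the joint limit of Sec. II and take $\tau=L$, $q=2$. One step now drops the oldest delay coordinate and appends a new one, so

$$S_2^{-2}=1-\chi_j+\frac{\sum_{U_j}(s_{l+mL}-s_{j+mL})^2}{\sum_{U_j}|x_l-x_j|^2},\qquad\chi_j=\frac{\sum_{U_j}(s_l-s_j)^2}{\sum_{U_j}|x_l-x_j|^2}. \tag{14}$$

The share $\chi_j$ of the oldest coordinate is read directly from the data. We now identify the last term.

### A. A local entropy

Put $g=f^L$. For a tangent vector $w$ at $z$, define

$$G_m(w)=\sum_{i=1}^m\big(dh(Dg^{-i}w)\big)^2,\qquad\alpha_m^2(z)=\max_{w\ne0}\frac{dh(w)^2}{G_m(w)} .$$

Let $\alpha_{m,u}$ be the same maximum restricted to $E^u$. Let $\alpha$ be its analogue for $G_\infty$, which is finite on $E^u$.

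Since $H_{m_0}$ is an embedding, $G_{m_0}(w)\ge c|w|^2$ for some $c>0$. Hence $\alpha\le\alpha_{m,u}\le\alpha_m$ are bounded uniformly in $m$ and $z$. Set

$$\kappa=\tfrac12\ln(1+\alpha^2),\qquad\epsilon_m=\int(\alpha_m^2-\alpha^2)\,d\mu .$$

The quantity $1+\alpha_m^2$ is the innovation variance of a Kalman filter without model noise. The collapse of such filters onto the unstable and neutral directions is known [18,19]. The next lemma is in that spirit, and we prove the form we need. It does not use the SRB property.

**Lemma.** *Let $J^u$ be the Jacobian of $g$ along $E^u$. There is a measurable function $\Psi$ such that*

$$\kappa=\ln J^u+\Psi\circ g-\Psi,\qquad\int\kappa\,d\mu=L(\lambda_1+\dots+\lambda_u). \tag{15}$$

*Moreover $\epsilon_m\to0$, and the convergence is exponential if the support of $\mu$ is uniformly hyperbolic.*

*Proof.* On $E^u$ we have $G_\infty(Dg\,w)=G_\infty(w)+dh(w)^2$. This rank-one update multiplies the determinant by $1+\alpha^2$. The first identity follows with $\Psi=\frac12\ln\det(G_\infty|E^u)$. The coboundary is bounded, so by the ergodic theorem and recurrence its mean is zero. This gives the second identity.

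Next we show that the invariant subspace $\mathcal V=\{w:G_\infty(w)<\infty\}$ equals $E^u$ almost everywhere. For $w\in\mathcal V$, the numbers $a_i=G_\infty(Dg^{-i}w)$ decrease, and

$$a_i-a_{i+m_0}\ge c\,|Dg^{-i}w|^2 .$$

At times when $G_\infty|\mathcal V$ has norm at most $K$ at $g^{-i}z$, this gives $a_{i+m_0}\le(1-c/K)a_i$. For almost every $z$ and some $K$, these times have positive frequency. So $a_i$, and with it $|Dg^{-i}w|$, decays exponentially. Thus $w\in E^u$.

The sequence $\alpha_m$ decreases to some $\bar\alpha\ge\alpha$. Take unit maximizers $w_m$ and a limit point $w$. For $i\le m$ we have $\bar\alpha^2G_i(w_m)\le dh(w_m)^2$, and hence $\bar\alpha^2G_\infty(w)\le dh(w)^2$. If $\bar\alpha>0$, then $w\in\mathcal V=E^u$, so $\bar\alpha\le\alpha$. Dominated convergence gives $\epsilon_m\to0$.

Now assume uniform hyperbolicity with rate $\beta<1$, and let $G_m(w)=1$. Then $|w|$ and $|Dg^{-m}w|$ are bounded. Splitting $w=w^u+w^s$, we get $|w^u|\le C$ and $|Dg^{-i}w^s|\le C\beta^{m-i}$ for $0\le i\le m$.

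With $i=\lfloor m/2\rfloor$, both $G_i(w^s)$ and $G_\infty(w^u)-G_i(w^u)$ are $O(\beta^m)$. Hence $G_\infty(w^u)^{1/2}\le1+C\beta^{m/2}$, and $\alpha_m\le\alpha+C\beta^{m/2}$. ∎

For SRB measures, $\lambda_1+\dots+\lambda_u$ equals the Kolmogorov–Sinai entropy $h_{KS}$ [15]. So $\kappa$ is a local entropy per delay time. Let $\tilde\kappa$ be the same function for $g^{-1}$. Its mean is $L$ times the absolute value of the sum of the negative exponents.

### B. The over-embedded law

Write $\kappa_j=\kappa(z_{j+mL})$, $\tilde\kappa_j=\tilde\kappa(z_j)$ and $\|a\|_1=\limsup_NN^{-1}\sum_j|a_j|$. Using the uncapped $D_2$, define the corrected similarity

$$\hat\kappa_j=\tfrac12\ln\big[1+D_2(S_2^{-2}-1+\chi_j)\big]=\tfrac12\ln\left[1+\frac{2\sum_{U_j}(s_{l+mL}-s_{j+mL})^2}{\sum_{U_j}(r_j^2-|x_l-x_j|^2)}\right]. \tag{16}$$

**Theorem 3.** *For every ergodic SRB measure the following hold.*

*(a) For either choice of neighbourhoods,*

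$$\big\|S_2^{-2}-1+\chi_j-\theta_2\,(e^{2\kappa_j}-1)\big\|_1\le\epsilon_m .$$

*(b) If $d=u+1$, then up to an error whose $\|\cdot\|_1$ tends to zero as $m\to\infty$,*

$$S_2^{-2}=1+\frac{(e^{2\kappa_j}-1)+(D_2-u)(e^{-2\tilde\kappa_j}-1)}{D_2}.$$

*(c) For a common radius, $\|\hat\kappa_j-\kappa_j\|_1\le(21^d\epsilon_m)^{1/2}$. In particular the time average of $\hat\kappa_j/L$ tends to $h_{KS}$ as $N\to\infty$ and then $m\to\infty$. For each fixed $m\ge m_0$, its lower limit is at least $h_{KS}$.*

*Proof.* Let $a$ be the gradient on $M$ of the function that assigns $s_{j+mL}$ to $x_j$. Then

$$(s_{l+mL}-s_{j+mL})/r_j=a\cdot v_l+O(r_j|v_l|).$$

A tangent vector $w$ at $z_{j+mL}$ corresponds to a vector $v$ at $x_j$ with $|v|^2=G_m(w)$ and $a\cdot v=dh(w)$. Therefore, with all the $\alpha$'s evaluated at $z_{j+mL}$,

$$|Pa|^2=\alpha_{m,u}^2,\qquad|Qa|^2=\alpha_m^2-\alpha_{m,u}^2 .$$

(a) By (12) and (14),

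$$S_2^{-2}-1+\chi_j\simeq\theta_2\,\alpha_{m,u}^2+(Qa)^T\Sigma_2(Qa).$$

The last term lies in $[0,|Qa|^2]$, and $\theta_2\le1$. So the right side exceeds $\theta_2\alpha^2$ by an amount between $0$ and $\alpha_m^2-\alpha^2$. The ergodic theorem gives (a).

(b) Let $e_1$ be the first coordinate vector. By (12),

$$\chi_j\simeq\theta_2|Pe_1|^2+(1-u\theta_2)|Qe_1|^2 .$$

We have $|Pe_1|^2\le\min(1,C\|Dg^{-m}|E^u(z_{j+mL})\|^2)$, whose mean tends to zero as $m\to\infty$.

Also $|\Pi e_1|^2=\tilde\alpha_{m-1}^2/(1+\tilde\alpha_{m-1}^2)$, where $\tilde\alpha_{m-1}$ is the function $\alpha_{m-1}$ for $g^{-1}$, evaluated at $z_j$. By the Lemma this converges in mean to $1-e^{-2\tilde\kappa_j}$. Since $|Qe_1|^2=|\Pi e_1|^2-|Pe_1|^2$, substitution into (a) gives (b).

(c) Let $X_j$ be the fraction in (16), and put $\omega_j=2/(1-\langle|v|^2\rangle)\ge2$. Then $X_j=\omega_j\big(\langle(a\cdot v)^2\rangle+O(r)\big)$. Equation (11) reads $P\langle vv^T\rangle\simeq P/\omega_j$. Splitting $a=Pa+Qa$ as before,

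$$-\omega_j\iota_j\le X_j-\alpha^2\le\omega_j(\alpha_m^2-\alpha^2+\iota_j), \tag{17}$$

where $\iota_j\ge0$ and $\|\iota\|_1=0$.

We need a bound on the mean of $\omega_j$ that does not depend on $m$. Clearly $\omega_j\le\frac83k_j(r)/k_j(r/2)$.

Choose a maximal $r/4$-separated set of centres among the data, and assign each point to its nearest centre. Each cell has diameter at most $r/2$. Its contribution to $\sum_jk_j(r)/k_j(r/2)$ is therefore at most the number of data points within $5r/4$ of its centre.

For small $r$, the centres within $5r/4$ of a given point project to an $r/8$-separated subset of a $d$-dimensional tangent ball of radius $5r/4$. There are at most $21^d$ of them. Hence $\|\omega\|_1\le3\cdot21^d$.

Now $|\hat\kappa_j-\kappa_j|\le\frac12|X_j-\alpha^2|^{1/2}$. The Cauchy–Schwarz inequality and (17) give the stated bound. The left inequality in (17) gives $\|(\kappa_j-\hat\kappa_j)_+\|_1=0$ in the same way. The claims about time averages follow from (15). ∎

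Equation (15) also explains what a window measures. Summed over $n$ consecutive times, its coboundary leaves $2L$ boundary terms, whose distribution does not depend on $n$. The window mean of $\hat\kappa_j/L$ therefore equals the finite-time sum of the positive exponents, over the window shifted by $mL$. The error consists of a term of order $1/n$ in probability and a term of mean size $O(\epsilon_m^{1/2})$.

Classical entropy estimates compare neighbour counts in successive embedding dimensions [20]. Equation (16) uses one neighbourhood per point and fits neither a scaling range nor a Jacobian.

## V. A note about the range of validity

Theorems 1 and 3 need only $(\ln N)^2\ll k\ll N$, or the corresponding condition on a common radius. They give no rate in $N$, because the constants of Step 1 are not uniform over SRB measures. Theorem 3(c) is proved for a common radius only, and Theorem 2 for the iterated limit only.

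We have assumed a stationary, noise-free series from an invertible system. The results thus determine the level of $\sigma_S$ within a regime. They do not cover neighbourhoods that mix different regimes, and they do not establish the level of the bootstrap test of Refs. [2,3].

## VI. Conclusion

We have replaced the two heuristic relationships behind the fluctuation of similarity by limit theorems valid for all ergodic SRB measures of smooth diffeomorphisms. The inverse square of the root-mean-square similarity is affine in the inverse local dimension. Each unstable direction carries the weight $1/D$, and the transverse directions share the remaining weight $1-u/D$.

For finely sampled flows with one contracting direction, the fluctuation of the original measure is, to first order, that of a dimension-weighted sum of local exponents divided by the dimension. Under over-embedding, the factor multiplying $1/D$ in the contribution of the newest coordinate is $e^{2\kappa}-1$, where $\kappa$ averages to the entropy per delay time. The correction (16) separates changes of entropy from changes of local geometry, which $\sigma_S$ alone confounds.
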